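\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathptmx,microtype,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Gnp}{{\mathcal G}_{n,p}}

\begin{document}

\title[Subcritical bootstrap percolation by a change of measure]
{Large deviations for subcritical bootstrap percolation by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angel and Kolesnik found the rate function for the number of vertices
infected by a subcritical set in $r$-neighbor bootstrap percolation on
the Erd\H{o}s--R\'enyi graph. We give a short, self-contained proof of their
theorem. Survival of the infection is compared with the event that a
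random walk with exponential steps stays below a convex curve.
One tail then follows from Markov's inequality. For the other, rescaling
the steps gives an identity from which both the upper and the lower
bound can be read off. No optimization over trajectories is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

In bootstrap percolation, a model that comes from statistical
physics \cite{CLR79}, an infection starts from a set $S_0$ of vertices
of a graph and passes to every vertex with $r$ or more infected
neighbors. Here $r\ge2$ is fixed, and the graph is the random graph
$\Gnp$ with
\begin{equation}\label{E_p}
np^r=(r-1)!\,\vartheta^{1-r},\qquad 1\ll\vartheta\ll n.
\end{equation}
The set $S_0$ has a prescribed size and is independent of the graph.

As in \cite{ST85,JLTV12,AK21}, we let the infection advance by one vertex
per step. At first the vertices of $S_0$ are {\it susceptible} and the
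rest are {\it healthy}. Step $t\ge1$ turns one susceptible vertex $v_t$
into an {\it infected} one, after which each healthy vertex with $r$
infected neighbors turns susceptible. Write $S_t$ for the susceptible
set after step $t$. The size of the final infected set $I_*$ is the
first $t$ for which $S_t$ is empty.

For $\alpha\in[0,1)$, put $\alpha_r=(1-1/r)\alpha$. The function
$x-x^r/r$ is strictly increasing on $[0,1]$, and it takes the value
$\alpha_r$ at a point $\varphi_\alpha\in[\alpha_r,\alpha]$. Thus, for
$\beta\in[0,1]$,
\begin{equation}\label{E_varphi}
\beta-\alpha_r-\beta^r/r\quad\text{has the sign of}\quad\beta-\varphi_\alpha.
\end{equation}
Janson et al.\ \cite[Theorem 3.1]{JLTV12} proved that if
$|S_0|/\vartheta\to\alpha_r$, then $|I_*|/\vartheta\to\varphi_\alpha$ in
probability. Angel and Kolesnik \cite{AK21} determined the exponential
cost of any other outcome.

\begin{defn}
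Let $P(S_0,\beta)$ be $\P(|I_*|\le\beta\vartheta)$ if
$\beta<\varphi_\alpha$, and $\P(|I_*|\ge\beta\vartheta)$ if
$\beta>\varphi_\alpha$.
\end{defn}

\begin{thm}[\cite{AK21} Theorem 3]\label{T_LD}
Assume \eqref{E_p}. Fix $\alpha\in[0,1)$ and $\beta\ge\alpha_r$ with
$\beta\ne\varphi_\alpha$. If $|S_0|/\vartheta\to\alpha_r$ and
$r\le|S_0|\le\beta\vartheta$, then
\[
\lim_{n\to\infty}\frac1\vartheta\log P(S_0,\beta)=\xi(\alpha,\beta),
\]
where
\[
\xi(\alpha,\beta)=-\frac{\beta^r}{r}+
\begin{cases}
(\beta-\alpha_r)\Big[1+\log\dfrac{\beta^r}{r(\beta-\alpha_r)}\Big]
&\beta\le\alpha\\[2ex]
\dfrac\alpha r-(r-2)(\beta-\alpha)+(r-1)\log\dfrac{\beta^\beta}{\alpha^{\alpha_r}}
&\alpha<\beta\le1
\end{cases}
\]
and $\xi(\alpha,\beta)=\xi(\alpha,1)$ for $\beta>1$.
\end{thm}

At $\alpha=0$ and at $\beta=\alpha_r$ the formulas are read by continuity.
Apart from these two cases, the condition $r\le|S_0|\le\beta\vartheta$
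holds automatically for large $n$. It is implicit in \cite{AK21}, since
$P(S_0,\beta)=0$ for those large $n$ at which it fails. The range
$\beta>1$ appears in \cite{AK21} as a remark, and the proof below
includes it.

\subsection{Heuristics}\label{S_heuristics}
This subsection explains the choices made in the proof, and is not used
in it. Roughly $\vartheta x^r/r$ vertices have $r$ neighbors in a given
set of size $x\vartheta$. If step $x\vartheta$ is assigned the time
$\vartheta x^r/r$, then new susceptible vertices arrive nearly as a
Poisson process of rate $1$. Their arrival times $W_j$ form a random
walk with exponential steps. The infection goes on as long as the
$j$th arrival meets its deadline $c_j$, the time assigned to step
$|S_0|+j-1$.

The curve $j\mapsto c_j$ is convex. The cheapest way for the walk to stay
below it should be to follow a string that is tied at the origin and
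pulled taut under the curve. For $\beta\le\alpha$ the string is
straight. For $\alpha<\beta\le1$ it meets the curve tangentially, near
step $\alpha\vartheta$, and then runs along it. This is the least-cost
trajectory of \cite{AK21}, seen in other coordinates. We will change the
mean of the $j$th step of the walk to the $j$th slope $d_j$ of the
string. The string bends only where it touches the curve, and this one
property bounds the likelihood ratio on the whole event of interest.

\subsection{Motivation and earlier work}
Theorem~\ref{T_LD} is used in \cite{AK21} to improve the lower bound of
Feige et al.\ \cite{FKR17} on the size of a set that infects all of
$\Gnp$, and it has a role in locating the threshold for
$K_4$-percolation. It therefore seems worthwhile to have a direct proof.
Among related results, Kang and Makai \cite{KM16} obtain exponential tail
bounds by martingale methods, without the sharp rate, and Torrisi et
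al.\ \cite{TGL19} treat supercritical initial sets.

The only earlier proof of Theorem~\ref{T_LD} that we know is the original
one (we refer to the arXiv version of \cite{AK21}). It takes a union bound
over trajectories on a mesh, estimates increments of binomial tails along
the mesh, and finds the best trajectory by a discrete Euler--Lagrange
equation under a positivity constraint. It then passes to a continuum
limit and optimizes over the endpoint. The lower bound is sketched. The
argument below needs none of these steps, and proves both bounds.

Its ingredients are classical. Independent activation times and
exponential thresholds are due to Sellke \cite{S83} and Scalia-Tomba
\cite{ST85}; see \cite{JLTV12} for the present model. The representation
of exponential order statistics is R\'enyi's \cite{R53}, and the change of
measure is that of Cram\'er. Tilting along a concave majorant or convex
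minorant is a known device for Gaussian non-crossing probabilities; see
Bischoff and Hashorva \cite{BH05} and Hashorva et al.\ \cite{HMS19}. What
this note adds is the observation that together they prove
Theorem~\ref{T_LD}.

\section{Proof of Theorem \ref{T_LD}}\label{S_proof}

Throughout, $n$ is large. Let $a=|S_0|$, and define $m$ by
\[
a+m=
\begin{cases}
\lfloor\beta\vartheta\rfloor+1&\beta<\varphi_\alpha\\
\lceil\beta\vartheta\rceil&\beta>\varphi_\alpha.
\end{cases}
\]
Then $m\ge1$ and $m/\vartheta\to\beta-\alpha_r$. The probability
$P(S_0,\beta)$ is $\P(|I_*|<a+m)$ in the first case and
$\P(|I_*|\ge a+m)$ in the second.

Let $X_1,X_2,\ldots$ be independent exponential variables of mean $1$, and
let $W_j=X_1+\cdots+X_j$. For $q>0$, put
\[
c_j=q\binom{a+j-1}{r},\qquad
F(q)=\P(W_j\le c_j\text{ for all }1\le j\le m).
\]

\begin{lem}\label{L_walk}
There are $q_-,q_+\sim np^r$ such that
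$F(q_-)\le\P(|I_*|\ge a+m)\le F(q_+)$.
\end{lem}

\begin{proof}
Give each $v\notin S_0$ its own infinite sequence of independent trials
with success probability $p$. If $v$ is healthy at the start of step $t$,
let its $t$th trial decide whether it is adjacent to $v_t$. No pair is
examined twice, so this generates the process on $\Gnp$. Let $Y_v$ be the
index of the $r$th success of $v$. Until the process stops,
$|S_t|=a-t+\#\{v:Y_v\le t\}$. Hence $|I_*|\ge a+m$ if and only if, for
each $j\le m$, the $j$th smallest of the $Y_v$ is at most $a+j-1$.

Let $\Lambda_t=-\log\P(Y_v>t)$. The $Y_v$ are independent, so we may
realize them as $Y_v=\min\{t:\tau_v\le\Lambda_t\}$, with independent
exponential variables $\tau_v$ of mean $1$. In terms of order statistics,
the event becomes
\[
\tau_{(j)}\le\Lambda_{a+j-1}\quad\text{for all }j\le m.
\]
By lack of memory, we may take $\tau_{(j)}=\sum_{i\le j}X_i/(n-a-i+1)$. For
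$j\le m$ this lies between $W_j/n$ and $W_j/(n-a-m)$. Next,
\[
\binom tr p^r(1-p)^t\le\P(Y_v\le t)\le\binom tr p^r,
\]
and $p\vartheta\to0$ by \eqref{E_p}. So, for some $\varepsilon_n\to0$,
$\Lambda_t$ lies between $(1\pm\varepsilon_n)\binom tr p^r$ for all
$t\le a+m$. Take $q_+=(1+\varepsilon_n)np^r$ and
$q_-=(1-\varepsilon_n)(n-a-m)p^r$.
\end{proof}

Fix any sequence $q\sim np^r$, and write $F=F(q)$. By Lemma~\ref{L_walk},
it is enough to show that $1-F$ (if $\beta<\varphi_\alpha$) or $F$ (if
$\beta>\varphi_\alpha$) equals $e^{\vartheta\xi(\alpha,\beta)+o(\vartheta)}$.

The numbers $b_j=q\binom{a+j-2}{r-1}$ increase with $j$, and satisfy
\begin{equation}\label{E_bc}
c_j=\frac{a+j-1}{r}\,b_j\quad(j\ge1),\qquad c_j-c_{j-1}=b_j\quad(j\ge2).
\end{equation}
By \eqref{E_p},
\begin{equation}\label{E_lim}
b_j\to x^{r-1}\quad\text{and}\quad c_j/\vartheta\to x^r/r
\qquad\text{whenever }(a+j)/\vartheta\to x.
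\end{equation}
Both tails will be expressed through the function
\[
h(d)=1-d+\log d.
\]

\subsection{The lower tail}
Let $\beta<\varphi_\alpha$ and put $\rho=c_m/m$. By \eqref{E_varphi} and
\eqref{E_lim}, we have $\rho>1$, $b_m<1$ and
\[
\frac{m\,h(\rho)}{\vartheta}=\frac{m-c_m+m\log(c_m/m)}{\vartheta}\to\xi(\alpha,\beta).
\]
Since $b_m<1$, we have $c_j-j\ge c_m-m$ for $j\le m$. Let
$\lambda=1-1/\rho$. Then $\E e^{\lambda(X_1-1)}=\rho e^{-\lambda}$, which is at
least $1$ by Jensen's inequality. Markov's inequality now gives
\[
1-F\le\sum_{j=1}^m\P(W_j-j>c_m-m)
\le m\,e^{-\lambda(c_m-m)}(\rho e^{-\lambda})^m=m\,e^{mh(\rho)}.
\]
In the other direction, the number of $j\ge1$ with $W_j\le c_m$ is Poisson
with mean $c_m$. Using $m!\le em(m/e)^m$, we get
\[
1-F\ge\P(W_m>c_m)\ge e^{-c_m}\frac{c_m^{m-1}}{(m-1)!}\ge\frac{e^{mh(\rho)}}{e\,c_m}.
\]
As $m$ and $c_m$ are $O(\vartheta)$, this settles the lower tail.

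\subsection{The upper tail}
Let $\beta>\varphi_\alpha$, so that $m$ is of order $\vartheta$. We begin
by writing down the slopes. Put
\[
\ell=\min\Big\{m,\Big\lfloor\frac{a-1}{r-1}\Big\rfloor\Big\}\ge1,
\qquad\mu=c_\ell/\ell.
\]
By \eqref{E_bc}, an index $j\le m$ satisfies $jb_j\le c_j$ exactly when
$j\le\ell$. For $j\ge2$, this inequality is equivalent to
$c_j/j\le c_{j-1}/(j-1)$, and also to $b_j\le c_{j-1}/(j-1)$. Therefore
\begin{equation}\label{E_mu}
b_j\le\mu\le c_j/j\quad\text{for }j\le\ell,
\qquad\text{and}\qquad\mu<b_{\ell+1}\quad\text{if }\ell<m.
\end{equation}
Note that $(a+\ell)/\vartheta\to\min\{\alpha,\beta\}$. By \eqref{E_lim},
together with $b_\ell\le\mu<b_{\ell+1}$ when $\beta>\alpha$,
\begin{equation}\label{E_kappa}
\mu\to\kappa=
\begin{cases}
\beta^r/[r(\beta-\alpha_r)]&\beta\le\alpha\\
\alpha^{r-1}&\beta>\alpha.
\end{cases}
\end{equation}
In both cases $\kappa<1$ (in the first by \eqref{E_varphi}), and so $\mu<1$.
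Define
\[
d_j=\mu\quad(j\le\ell),\qquad
d_j=\min\{b_j,1\}\quad(\ell<j\le m),\qquad d_{m+1}=1,
\]
and $D_j=d_1+\cdots+d_j$. By \eqref{E_bc} and \eqref{E_mu}, the $d_j$ are
non-decreasing and, for $j\le m$,
\begin{equation}\label{E_touch}
D_j\le c_j,\quad\text{with equality if }d_j<d_{j+1}.
\end{equation}
(If $d_j<d_{j+1}$, then $j\ge\ell$ and $d_j<1$, so that $d_i=b_i$ for
$\ell<i\le j$.) Since $a\ge r$, we also have $b_j\ge qj^{r-1}/(r-1)!$.
Hence, for some constant $\delta>0$ and all $j\le m$,
\begin{equation}\label{E_dlow}
1\ge d_j\ge\min\{b_j,1\}\ge\delta(j/m)^{r-1}.
\end{equation}

Now we change the measure. The density of $d_jX_j$ at the point $d_jx$ is
$e^{-x}/d_j$, while that of $X_j$ is $e^{-d_jx}$. The second divided by the
first is $e^{h(d_j)+(1-d_j)(x-1)}$. Thus, with
\[
H=\sum_{j=1}^m h(d_j),\qquad
Z=\sum_{j=1}^m(1-d_j)(X_j-1),\qquad
M_j=\sum_{i=1}^j d_i(X_i-1),
\]
we have the identity
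\begin{equation}\label{E_id}
F=e^H\,\E[e^Z\1_A],\qquad A=\{M_j\le c_j-D_j\text{ for all }j\le m\}.
\end{equation}

\begin{lem}\label{L_tilt}
We have $e^{-o(\vartheta)}\le\E[e^Z\1_A]\le1$.
\end{lem}

\begin{proof}
Summing by parts, with $M_0=0$ and $d_{m+1}=1$,
\[
Z=\sum_{j=1}^m\Big(\frac1{d_j}-1\Big)(M_j-M_{j-1})
=\sum_{j=1}^m\Big(\frac1{d_j}-\frac1{d_{j+1}}\Big)M_j.
\]
The coefficients on the right are non-negative. Where one is positive,
$D_j=c_j$ by \eqref{E_touch}, and so $M_j\le0$ on $A$. Hence $Z\le0$ on
$A$, which proves the upper bound.

For the lower bound, we give the walk a head start. Let
$L=\lceil m^{1-1/(3r)}\rceil$. By \eqref{E_dlow},
$D_L\ge\delta L^r/(rm^{r-1})\ge\delta m^{2/3}/r\ge4\sqrt m$. With probability
at least $3^{-L}$, all of $X_1,\ldots,X_L$ are at most $1/2$. In that case
$M_j\le0$ for $j\le L$, and $M_L\le-2\sqrt m$. Independently of this, with
probability at least $1/2$,
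\[
\max_{L\le j\le m}(M_j-M_L)\le2\sqrt m
\qquad\text{and}\qquad
\sum_{j=L+1}^m(1-d_j)(X_j-1)\ge-2\sqrt m.
\]
Indeed, each condition concerns independent centered terms of total
variance at most $m$, and so fails with probability at most $1/4$ by
Kolmogorov's maximal inequality. When all of these events occur, every
$M_j\le0$, so $A$ holds by \eqref{E_touch}. Moreover $Z\ge-L-2\sqrt m$, since
each term of $Z$ is at least $-1$. Therefore
\[
\E[e^Z\1_A]\ge\tfrac12\,3^{-L}e^{-L-2\sqrt m}=e^{-o(\vartheta)}.\qedhere
\]
\end{proof}

By \eqref{E_id} and Lemma~\ref{L_tilt}, $\log F=H+o(\vartheta)$. Finally,
$H/\vartheta$ is a Riemann sum with limit $\xi(\alpha,\beta)$, as we check in
Appendix~\ref{A_xi}. This proves Theorem~\ref{T_LD}.\qed

\appendix

\section{Technical results}

\subsection{The limit of $H/\vartheta$}\label{A_xi}
Write
\[
\frac H\vartheta=\frac m\vartheta\int_0^1h(d_{\lceil um\rceil})\,du.
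\]
By \eqref{E_dlow}, the integrand lies between $\log(\delta u^{r-1})$ and $0$,
so dominated convergence applies. Put $x=\alpha_r+u(\beta-\alpha_r)$. By
\eqref{E_lim} and \eqref{E_kappa}, $d_{\lceil um\rceil}$ tends to $\kappa$ if
$x<\alpha$, and to $\min\{x^{r-1},1\}$ if $x>\alpha$.

If $\beta\le\alpha$, the limit of $H/\vartheta$ is therefore
$(\beta-\alpha_r)h(\kappa)=\xi(\alpha,\beta)$. If $\alpha<\beta\le1$, it is
the sum of
\[
(\alpha-\alpha_r)\,h(\alpha^{r-1})=\frac\alpha r-\frac{\alpha^r}r+\alpha_r\log\alpha
\]
(a term that is absent when $\alpha=0$) and
\[
\int_\alpha^\beta h(x^{r-1})\,dx
=\frac{\alpha^r-\beta^r}{r}-(r-2)(\beta-\alpha)
+(r-1)(\beta\log\beta-\alpha\log\alpha).
\]
Since $\alpha_r-(r-1)\alpha=-(r-1)\alpha_r$, this sum is $\xi(\alpha,\beta)$.
If $\beta>1$, the range $x>1$ contributes nothing, because $h(1)=0$, and
the limit is $\xi(\alpha,1)$.

\end{document}
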